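\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LB}{\mathcal{L}_{B}}
\newcommand{\UT}{U_{\mathrm{T}}}

\title{A short proof of the cover time formula for many\\ diffusive or subdiffusive searchers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of random searchers covers a target once every point of the target has been within a detection radius of some searcher. Kim and Lawley found that the $m$th moment of the cover time of $N\gg1$ independent diffusive searchers is asymptotic to $(L^{2}/(4D\ln N))^{m}$, where $D$ is the diffusivity and $L$ is the distance to be traveled to detect the most remote target point. Their proof combines inclusion-exclusion, a combinatorial identity, and a theorem on moments of extreme first passage times. We give a self-contained proof that replaces all three by two union bounds and one elementary integral. The same argument gives the formula for subdiffusion. We also show that the theorem, as originally stated, fails in a degenerate case, because the last step of its proof needs $L$ to be left continuous in the detection radius. This continuity is automatic for every length metric, and it holds for all but countably many radii for an arbitrary metric. Our proof applies whenever that last step is valid, and it gives sharp two-sided bounds otherwise.
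\end{abstract}

\section{Introduction}

How quickly can a large group of random searchers inspect every point of a region? The time required is called the \emph{cover time}. For one searcher, cover times are a classical subject in probability and physics \cite{dembo2003,dembo2004,chupeau2015}, with most results describing the divergence of the cover time as the region grows or the detection radius shrinks.

A different regime arises if the geometry is fixed and the number $N$ of searchers grows. Let $\sigma_{N}$ be the time at which $N$ independent and identically distributed (iid) searchers with detection radius $r>0$ have covered a compact target $\UT$. Majumdar, Sabhapandit, and Schehr \cite{majumdar2016} analyzed this time for Brownian motions on an interval. For general domains and diffusive dynamics, Kim and Lawley \cite{kim2023} obtained
\begin{align}\label{main0}
\E[(\sigma_{N})^{m}]\sim\Big(\frac{L^{2}}{4D\ln N}\Big)^{m}\quad\text{as }N\to\infty,
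\end{align}
together with an analog for subdiffusion. Here $f\sim g$ means $f/g\to1$, $D$ is a diffusivity, and $L$ is the distance from the starting set to the most remote of the detection balls centered in $\UT$.

The proof in \cite{kim2023} bounds $\sigma_{N}$ by the time needed to visit each of $k$ balls and expands the moments of this time into $2^{k}-1$ signed terms by inclusion-exclusion. Each term is evaluated by Lawley's theorem on the fastest first passage time (FPT) out of $N$ \cite{lawley2020uni}, which in turn rests on a comparison with one-dimensional Brownian motion and on the results of \cite{weiss1983,lawley2020dist}. A binomial identity then collapses the signed sum. Subdiffusion requires a second extreme FPT theorem \cite{lawley2020sub}. Later work on networks \cite{kim2024} and on stochastic resetting \cite{linn2024} also proceeds by inclusion-exclusion, and we know of no other proof of \eqref{main0} in this generality.

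In this paper, we prove \eqref{main0} directly from the hypotheses on a single searcher. At time $\lambda^{2}/(4D\ln N)$, the expected number of searchers that have reached a ball at distance $\ell$ is $N^{1-(\ell/\lambda)^{2}+o(1)}$. If $\ell>\lambda$, the ball is very likely unvisited. If $\ell<\lambda$, the chance that it is unvisited is exponentially small in a power of $N$. This is small enough to absorb both a union bound over the balls and the whole tail of the moment integral. As a result, no moments of fastest FPTs have to be computed.

The statement in \cite{kim2023} needs one correction. It allows detection to be measured in an arbitrary metric, and the last step of its proof asserts that slightly shrinking the detection balls changes $L$ only slightly. This is true for every length metric, such as the flat metric on a torus, the Euclidean metric on $\R^{d}$, or a Riemannian distance. It is not true for every metric, and we give an example that satisfies all the hypotheses of \cite{kim2023} and violates \eqref{main0}. Hence the literal statement cannot be proved. Under the original hypotheses, we prove sharp upper and lower bounds that coincide unless $L$ jumps at the radius $r$. Our proof yields \eqref{main0} in every case in which the last step in \cite{kim2023} is valid (see Remark~\ref{family}).

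The individual devices that we use are known. The comparison of $\sigma_{N}$ with hitting times of finitely many smaller balls is taken from \cite{kim2023}. A union bound over such balls was used for coverage by mobile networks in \cite{peres2013,betken2020}. Our lower bound is the standard first moment argument, which Bao \cite{bao2026} applies to fastest FPTs on the same time scale. Pulling a high power of the survival probability out of a tail integral appears in \cite{lawley2020uni}, where the integral is cut at a fixed time. The simplification comes from cutting it at the $N$-dependent time above, so that the remaining part of the integral needs no analysis.

Section~\ref{math} contains the theorems and their proofs. Section~\ref{examples} treats the standard geometries and the counterexample. We close by comparing the hypotheses used here with those in earlier work and by recording an almost sure version of \eqref{main0}.

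\section{General analysis}\label{math}

We work in the setting of \cite{kim2023}. In particular, the searchers need not be Markovian and their paths need not be continuous.

\subsection{Setup and theorem for diffusive search}

Let $X_{1},X_{2},\dots$ be iid processes on a set $M\subset\R^{d}$. The set $M$ carries two bilipschitz equivalent metrics: $\LB$ measures detection and $\LL$ measures travel. Topological notions refer to these metrics, and the distance between two sets is the infimum of the distances between their points. Write $B(x,\rho):=\{y\in M:\LB(x,y)\le\rho\}$. Given $r>0$ and a compact target $\UT\subseteq M$, the cover time is
\begin{align*}
\sigma_{N}:=\inf\Big\{t>0:\UT\subseteq\bigcup_{n=1}^{N}\bigcup_{0\le s\le t}B(X_{n}(s),r)\Big\},
\end{align*}
and the FPT of one searcher to a set $U$ is $\tau(U):=\inf\{t>0:X_{1}(t)\in U\}$. As in \cite{kim2023}, these times are understood to be measurable.

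Suppose that the law of $X_{1}(0)$ has compact support $U_{0}$ and that
\begin{align}\label{nontrivial}
\sup_{y\in\UT}\LB(U_{0},B(y,r))>0.
\end{align}
Abbreviate $\ell(U):=\LL(U_{0},U)$. Suppose there is a $D>0$ such that every ball $B=B(x,\rho)$ with $x\in\UT$ and $\rho>0$ satisfies
\begin{align}
&\int_{0}^{\infty}\Prob(\tau(B)>t)^{N}\,\dd t<\infty\quad\text{for some }N\ge1,\label{finite}\\
&\lim_{t\to0+}t\ln\Prob(\tau(B)\le t)=-\frac{\ell(B)^{2}}{4D}.\label{log}
\end{align}
Condition \eqref{log} is the FPT form of Varadhan's formula \cite{varadhan1967,norris1997}. Kim and Lawley impose \eqref{finite} and \eqref{log} on all finite unions of such balls with a common radius, but we only need single balls.

Define the nonincreasing function $\Lambda$ and the two lengths $L$ and $L^{*}$ by
\begin{align*}
\Lambda(\rho):=\sup_{y\in\UT}\ell(B(y,\rho)),\qquad L:=\Lambda(r),\qquad L^{*}:=\lim_{\rho\uparrow r}\Lambda(\rho).
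\end{align*}
By \eqref{nontrivial}, the equivalence of the metrics, and the compactness of $\UT$, we have $0<L\le L^{*}<\infty$. Lemma~\ref{cont} below shows that $L=L^{*}$ for every $r$ if $\LB$ is a length metric, and for all but countably many $r$ in general.

\begin{theorem}\label{main}
Assume \eqref{nontrivial}, \eqref{finite}, and \eqref{log}, and let $m>0$. Then
\begin{align}\label{bounds}
(1-o(1))\Big(\frac{L^{2}}{4D\ln N}\Big)^{m}
\le\E[(\sigma_{N})^{m}]
\le(1+o(1))\Big(\frac{(L^{*})^{2}}{4D\ln N}\Big)^{m}\quad\text{as }N\to\infty.
\end{align}
In particular, \eqref{main0} holds if $L=L^{*}$.
\end{theorem}

\subsection{Subdiffusive search}

For subdiffusion with exponent $\alpha\in(0,1)$, the hypothesis in \cite{kim2023} that takes the place of \eqref{log} is
\begin{align}\label{logsub}
\lim_{t\to0+}t^{\frac{\alpha}{2-\alpha}}\ln\Prob(\tau(B)\le t)
=-(2-\alpha)\alpha^{\frac{\alpha}{2-\alpha}}\Big(\frac{\ell(B)^{2}}{4D}\Big)^{\frac{1}{2-\alpha}}.
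\end{align}
The corresponding time scale for a distance $\lambda>0$ is
\begin{align*}
h_{N}(\lambda):=\frac{\alpha(2-\alpha)^{\frac{2-\alpha}{\alpha}}\big(\lambda^{2}/(4D)\big)^{1/\alpha}}{(\ln N)^{2/\alpha-1}}.
\end{align*}

\begin{theorem}\label{mainsub}
Assume \eqref{nontrivial}, \eqref{finite}, and \eqref{logsub}, and let $m>0$. Then
\begin{align*}
(1-o(1))\,h_{N}(L)^{m}\le\E[(\sigma_{N})^{m}]\le(1+o(1))\,h_{N}(L^{*})^{m}\quad\text{as }N\to\infty.
\end{align*}
In particular, $\E[(\sigma_{N})^{m}]\sim h_{N}(L)^{m}$ if $L=L^{*}$.
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\lambda>0$, set $t_{N}:=\lambda^{2}/(4D\ln N)$. Evaluating \eqref{log} at $t=t_{N}$ shows that every fixed ball $B$ centered in $\UT$ satisfies
\begin{align}\label{key}
\Prob(\tau(B)\le t_{N})=N^{-(\ell(B)/\lambda)^{2}+o(1)}.
\end{align}

\emph{Lower bound.} Let $\lambda<L$, and choose $y\in\UT$ so that $B=B(y,r)$ has $\ell(B)>\lambda$. Almost surely no searcher starts in $B$, and $y$ is undetected until some searcher enters $B$. A union bound over the searchers and \eqref{key} give
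\begin{align}\label{lb}
\Prob(\sigma_{N}\le t_{N})\le N\,\Prob(\tau(B)\le t_{N})\to0.
\end{align}
Hence $\E[(\sigma_{N})^{m}]\ge(1-o(1))\,t_{N}^{m}$. Now let $\lambda\uparrow L$.

\emph{Upper bound.} Let $\lambda>L^{*}$, and choose $\rho\in(0,r)$ with $\Lambda(\rho)<\lambda$. By compactness, there are $x_{1},\dots,x_{k}\in\UT$ such that each point of $\UT$ is within $\LB$-distance $r-\rho$ of one of them. By the triangle inequality, the balls $B_{i}:=B(x_{i},\rho)$ satisfy
\begin{align}\label{cover}
\max_{i}\ell(B_{i})<\lambda,\quad\text{and every $B(y,r)$ with $y\in\UT$ contains some $B_{i}$.}
\end{align}
The target is therefore covered once every $B_{i}$ has been visited. A union bound over the balls and the independence of the searchers give
\begin{align}\label{ub}
\Prob(\sigma_{N}>t)\le k\,S(t)^{N},\quad\text{where }S(t):=\max_{i}\Prob(\tau(B_{i})>t).
\end{align}

By \eqref{key} and \eqref{cover}, there is a $\theta<1$ such that $S(t_{N})\le1-N^{-\theta}$ for large $N$. By \eqref{finite}, $A:=\int_{0}^{\infty}S(t)^{N_{0}}\,\dd t$ is finite for some $N_{0}$, and so $S(t)^{N_{0}}\le A/t$ because $S$ is nonincreasing. Put $K:=(m+1)N_{0}$. For large $N$ and all $t\ge t_{N}$, these two estimates yield
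\begin{align*}
S(t)^{N}\le S(t_{N})^{N-K}S(t)^{K}\le e^{-(N-K)N^{-\theta}}(A/t)^{m+1}.
\end{align*}
Bounding $\Prob(\sigma_{N}>t)$ by $1$ for $t<t_{N}$ and by \eqref{ub} for $t\ge t_{N}$, we obtain
\begin{align*}
\E[(\sigma_{N})^{m}]=\int_{0}^{\infty}mt^{m-1}\,\Prob(\sigma_{N}>t)\,\dd t
\le t_{N}^{m}+\frac{kmA^{m+1}}{t_{N}}\,e^{-(N-K)N^{-\theta}}.
\end{align*}
Since $\theta<1$, the exponential vanishes faster than any power of $1/\ln N$, so the right side is $(1+o(1))\,t_{N}^{m}$. Now let $\lambda\downarrow L^{*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainsub}]
Take $t_{N}:=h_{N}(\lambda)$. Then
\begin{align*}
t_{N}^{\frac{\alpha}{2-\alpha}}\ln N=(2-\alpha)\alpha^{\frac{\alpha}{2-\alpha}}\Big(\frac{\lambda^{2}}{4D}\Big)^{\frac{1}{2-\alpha}},
\end{align*}
so \eqref{logsub} gives \eqref{key} with $(\ell(B)/\lambda)^{2/(2-\alpha)}$ in place of $(\ell(B)/\lambda)^{2}$. The preceding proof used only that this quantity exceeds $1$ for $\ell(B)>\lambda$, that it is less than $1$ for $\ell(B)<\lambda$, and that $t_{N}$ is a constant times a power of $1/\ln N$. It therefore applies unchanged.
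\end{proof}

It remains to say when the two lengths agree. Recall that $\LB$ is a \emph{length metric} if the distance between any two points is the infimum of the lengths of the paths in $M$ that join them.

\begin{lemma}\label{cont}
We have $L=L^{*}$ for all but countably many $r>0$. Further, $L=L^{*}$ if each $B(y,r)$ with $y\in\UT$ is the closure of the open ball $\{z\in M:\LB(y,z)<r\}$, and this is the case for every $r$ if $\LB$ is a length metric.
\end{lemma}

\begin{proof}
The monotone function $\Lambda$ has at most countably many jumps, which proves the first claim.

For the second, let $\lambda>L$. The open set $V:=\{z\in M:\LL(U_{0},z)<\lambda\}$ meets every $B(y,r)$ with $y\in\UT$, so it also meets the corresponding open ball. Thus the continuous function $y\mapsto\LB(y,V)$ is less than $r$ on the compact set $\UT$, and hence less than some $\rho<r$. It follows that $L^{*}\le\Lambda(\rho)\le\lambda$. Now let $\lambda\downarrow L$.

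Finally, let $\LB$ be a length metric, $z\in B(y,r)$, and $\delta\in(0,r)$. Join $y$ to $z$ by a path of length less than $r+\delta$. Following it for length $r-\delta$, or to its end if it is shorter, gives a point of the open ball within $2\delta$ of $z$.
\end{proof}

\begin{remark}\label{family}
The proof of the upper bound uses nothing about the balls $B_{i}$ centered in $\UT$ except \eqref{cover}. Hence the asymptotic formulas in both theorems hold as soon as every $\lambda>L$ admits a finite family satisfying \eqref{cover}. The last step of each proof in \cite{kim2023} asserts the existence of such a family, so our argument applies whenever that step is valid, for any choice of the centers. It also applies to every finite target, even if $L<L^{*}$, since one can then use the balls $B(y,r)$ themselves.
\end{remark}

\section{Examples}\label{examples}

We first revisit the geometries considered in \cite{kim2023} and then show that the upper bound in \eqref{bounds} cannot be improved in general.

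\subsection{Tori, Euclidean space, and manifolds}

The examples in \cite{kim2023} are diffusion and subdiffusion on a flat torus, diffusion on $\R^{d}$ with drift and space-dependent diffusivity, and diffusion on a compact connected Riemannian manifold. We refer to that paper for the hypotheses \eqref{finite}, \eqref{log}, and \eqref{logsub} in these models. The flat, Euclidean, and Riemannian distances are length metrics. With detection measured in these distances, Lemma~\ref{cont} gives $L=L^{*}$ for every compact target and every radius, and Theorems~\ref{main} and \ref{mainsub} give the formulas of \cite{kim2023}. For instance, if the searchers start at one point of a flat torus of diameter $l>r$ and must cover all of it, then $\Lambda(\rho)=\max\{l-\rho,0\}$ and $L=L^{*}=l-r$.

\subsection{Detection across a gap}

If the searchers can see across a gap in the domain, then $\Lambda$ can jump. In the following example, each target point is just barely visible across a gap, but a searcher can see only one target point in this way.

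Identify $\R^{2}$ with $\mathbb{C}$, let $\LB=\LL$ be the Euclidean distance, and set
\begin{align*}
M:=\{|x|\le1\}\cup[-2,-1]\cup\{|x|=2\},\qquad Z:=\{1\}\cup\{e^{\mathrm{i}/j}:j=1,2,\dots\}.
\end{align*}
Take $U_{0}=\{0\}$, $\UT=2Z$, $r=1$, and $D=1/4$. Both $M$ and $\UT$ are compact, and $M$ is path connected.

Let $\zeta$ be a random point of $Z$ that takes each value with positive probability. Let $\xi$ be independent of $\zeta$, with $\Prob(\xi\le t)=e^{-1/t}$ for $t>0$. A searcher moves along the following continuous path. During $[0,\xi]$, its position is $\zeta\sqrt{t/\xi}$. During $[\xi,4\xi]$, it returns to $0$ along the same radius and continues along the real axis to $-2$. During $[4\xi,4\xi+\xi^{2}]$, it goes once around the circle $\{|x|=2\}$, and then it stops.

\begin{proposition}\label{counter}
In this example, \eqref{nontrivial} holds, and \eqref{finite} and \eqref{log} hold for every finite union of balls that have a common radius and centers in $\UT$. However, $L=1$, $L^{*}=2$, and for every $m>0$,
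\begin{align*}
\E[(\sigma_{N})^{m}]\sim\Big(\frac{4}{\ln N}\Big)^{m}=4^{m}\Big(\frac{L^{2}}{4D\ln N}\Big)^{m}\quad\text{as }N\to\infty.
\end{align*}
\end{proposition}

\begin{proof}
Let $U$ be such a union, with radius $\rho$. The final lap passes through every center, so $\tau(U)\le4\xi+\xi^{2}$. Since $\Prob(\xi>s)\le1/s$, it follows that $\Prob(\tau(U)>t)=O(t^{-1/2})$ as $t\to\infty$, and \eqref{finite} holds with $N=3$.

If $\rho<1$, then $U$ lies on the outer circle, so $\ell(U)=2$ and $\tau(U)\ge4\xi$. As $\xi\le t/(4+t)$ implies $4\xi+\xi^{2}\le t$, we have
\begin{align*}
e^{-1}e^{-4/t}\le\Prob(\tau(U)\le t)\le e^{-4/t}.
\end{align*}
If $\rho\ge1$, then $\ell(U)=\max\{2-\rho,0\}\le1$ and $\tau(U)\ge\ell(U)^{2}\xi$. Equality holds if $2\zeta$ is one of the centers, an event that is independent of $\xi$ and has some probability $c>0$. Hence
\begin{align*}
c\,e^{-\ell(U)^{2}/t}\le\Prob(\tau(U)\le t)\le e^{-\ell(U)^{2}/t}.
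\end{align*}
This proves \eqref{log} in both cases. It also shows that $L=1$ and $L^{*}=2$, so \eqref{nontrivial} holds.

Now let $(\zeta_{n},\xi_{n})$ be the variables of the $n$th searcher. Since $Z$ is infinite, some $z\in Z$ differs from all of $\zeta_{1},\dots,\zeta_{N}$. Before time $4\min_{n}\xi_{n}$, the searchers stay on the segments $[0,\zeta_{n}]$ and $[-2,0]$, each of which is at distance greater than $1$ from the target point $2z$. Therefore $\sigma_{N}\ge4/W$, where $W:=\max_{n\le N}1/\xi_{n}$. The variables $1/\xi_{n}$ are iid unit rate exponentials, so $\E[W]=\sum_{n=1}^{N}1/n\sim\ln N$. Jensen's inequality gives $\E[(\sigma_{N})^{m}]\ge(4/\E[W])^{m}$, and Theorem~\ref{main} gives the matching upper bound.
\end{proof}

Thus the upper bound in \eqref{bounds} can be attained when $L<L^{*}$. So can the lower bound: if the target in this example is replaced by the single point $2$, then $L=1$ and $L^{*}=2$ as before, but \eqref{main0} holds by Remark~\ref{family}.

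\section{Discussion}

We derived the many searcher cover time formulas of Kim and Lawley \cite{kim2023} from the single estimate \eqref{key}, and we identified a geometric condition that their statement omits. The argument uses less than the original one. It needs no information about unions of balls, it covers all $m>0$, and it treats diffusion and subdiffusion in the same way. It also does not depend on the extreme FPT theorems of \cite{lawley2020uni,lawley2020sub}. On the contrary, for a one-point target $\{y\}$, the cover time is the fastest FPT to $B(y,r)$, and Remark~\ref{family} recovers the moment asymptotics of that time.

The two union bounds also give an almost sure statement. Suppose that $L=L^{*}$ in Theorem~\ref{main}. For $\lambda>L$, \eqref{ub} gives $\Prob(\sigma_{N}>t_{N})\le k\exp(-N^{1-\theta})$ for large $N$, which is summable. For $\lambda<L$, the probability in \eqref{lb} is eventually at most a negative power of $N$, which is summable along $N=2^{j}$. Since $\sigma_{N}$ is nonincreasing in $N$ and $t_{2N}\sim t_{N}$, the Borel--Cantelli lemma yields
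\begin{align*}
\sigma_{N}\ln N\to\frac{L^{2}}{4D}\quad\text{almost surely as }N\to\infty.
\end{align*}

The union bound suffices here because the probability that a ball is unvisited drops from nearly one to nearly zero as $\lambda$ crosses its distance. For random walks on a network, the rescaled cover time remains random in the limit, and the leading constant depends on all of the farthest nodes \cite{kim2024}. The inclusion-exclusion sum then carries information that a union bound would lose.

\end{document}
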